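\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bc}{\mathbf{b}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\extr}{\mathrm{extr}}
\newcommand{\sco}{\sigma\textup{-}\mathrm{co}}

\begin{document}
\title{A short proof of the continuity condition for concave functions
on convex $\mu$-compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle\vspace{-35pt}

\begin{abstract}
An elementary proof of Shirokov's criterion for local continuity of
concave functions on convex $\mu$-compact sets is given. Continuity of
the approximating functions is obtained by comparing their upper and
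lower semicontinuous regularizations. No openness theorem for the
barycenter map and no Choquet ordering are needed.

The same argument gives a necessary and sufficient condition on stable
$\mu$-compact sets whose points need not be countable mixtures of
extreme points.
\end{abstract}

\tableofcontents

\section{Introduction}

Entropies of infinite dimensional systems are typically concave and
discontinuous, so one wants to know on which sets of states their
restrictions are continuous. Such a function $f$ is often continuous on
the set $\A_k$ of mixtures of $k$ extreme points, for every $k$. One can
then approximate $f$ from below by concave functions $f_k$ built from the
restrictions $f|_{\A_k}$ and test this approximation for uniform
convergence.

This method is due to Shirokov, who introduced it for quantum states
\cite{Sh-E} and extended it to convex $\mu$-compact sets in
\cite[Theorem 1]{Sh}.\footnote{The method is also the subject of the
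later article \cite{Sh-S}, of which only the abstract was available to
us. All comparisons and statement numbers refer to \cite{Sh}.} The hard
part of that theorem is continuity of $f_k$ on a stable set. In
\cite{Sh} it is deduced from openness of the barycenter map on the atomic
measures over $\A_k$, and this openness rests on three results:
\begin{itemize}
\item the $\mu$-compact version \cite[Theorem 1]{PS} of the
Vesterstr{\o}m--O'Brien theorem \cite{Ves,OB};
\item a density lemma for atomic measures \cite[Lemma 3]{Sh}, which uses
coincidence of the Choquet and dilation orderings;
\item an induction on $k$ \cite[Proposition 3]{Sh}, in which atoms are
cut into pieces of rational weight and matched with one another.
\end{itemize}

Below the theorem is proved in full without these results. Let
$\underline{f}_k$ and $\overline{f}_k$ be the lower and upper
semicontinuous regularizations of $f_k$. By $\mu$-compactness,
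$\overline{f}_k\leq h$ for every concave lower semicontinuous $h\geq0$
that majorizes $f$ on $\A_k$. By stability, $h=\underline{f}_k$ is such a
function. Hence $f_k$ is continuous. The gain is that $f_k$ has to be
estimated from below only near a mixture of $k$ extreme points, and there
a single product measure suffices.

From outside we use only existence of barycenters, the Hahn--Banach
theorem, elementary properties of weak convergence, and the lemmas of
Fatou and Dini. The four auxiliary lemmas are known; their short proofs
are included so that the whole argument is on the page.

Section 2 fixes the setting. Section 3 collects what is needed from
$\mu$-compactness and from stability. Section 4 contains the new
argument. The theorem is derived in Section 5, where it is also extended,
and Section 6 recalls its form for quantum states.

\section{Notations and basic facts}

We work in the setting of \cite{PS,Sh}. Thus $\A$ is a nonempty bounded
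convex subset of a real locally convex space, countably many continuous
seminorms generate its topology, and the corresponding metric makes it
complete and separable. Open sets, closures and neighbourhoods are taken
relative to $\A$. We write $\extr\A$ for the set of extreme points, and
$\cl(\B)$, $\overline{\mathrm{co}}(\B)$, $\sco(\B)$ for the closure, the
closed convex hull and the set of countable convex combinations of
$\B\subseteq\A$.

Since $sy+(1-s)a=y+(1-s)(a-y)$ and $\A$ is bounded, for every
neighbourhood $V$ of a point $x$ there are a convex open set $V'\ni x$
and a number $t\in(0,1)$ such that
\begin{equation}\label{bdd}
sV'+(1-s)\A\subseteq V\qquad\text{for all } s\in[t,1].
\end{equation}

For closed $\B\subseteq\A$ let $M(\B)$ be the space of Borel probability
measures on $\B$ with the topology of weak convergence. It is a closed
subspace of the metrizable space $M(\A)$, and $\mu_n\to\mu$ implies
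$\mu(U)\leq\liminf_n\mu_n(U)$ for open $U$ \cite{Bil}. Each
$\mu\in M(\A)$ has a barycenter $\bc(\mu)\in\A$, determined by
$\ell(\bc(\mu))=\int\ell\,d\mu$ for all continuous linear functionals
$\ell$. By the Hahn--Banach theorem it belongs to every closed convex set
carrying $\mu$. Let $M_x(\B)$ consist of the measures in $M(\B)$ with
barycenter $x$, and $M^a_x(\B)$ of the atomic ones among them. An atomic
measure with atoms $x_i$ and weights $\pi_i$ is written $\{\pi_i,x_i\}$.

\begin{definition}[\cite{PS}]
The set $\A$ is \emph{$\mu$-compact} if $\bc^{-1}(K)$ is compact in
$M(\A)$ for every compact $K\subseteq\A$.
\end{definition}

Take for $K$ a convergent sequence together with its limit. Since each
$\ell$ is bounded and continuous on $\A$, we obtain the only form in
which this property will be used: for closed $\B\subseteq\A$,
\begin{equation}\label{comp}
\begin{array}{c}
\text{if $\mu_n\in M(\B)$ and $\bc(\mu_n)\to x$, then a subsequence}\\
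\text{of $\{\mu_n\}$ converges to a measure in $M_x(\B)$.}
\end{array}
\end{equation}

\begin{definition}[see \cite{CP}]
The set $\A$ is \emph{stable} if the midpoint map
$(x,y)\mapsto\frac12(x+y)$ from $\A\times\A$ to $\A$ is open.
\end{definition}

Nonnegative functions may take the value $+\infty$. A function is called
continuous on $\B$ if its restriction to $\B$ is finite and continuous.

We need Jensen's inequality in two standard cases (cf.\
\cite[Lemma 1]{Sh}).

\begin{lemma}\label{jensen}
Let $h\geq0$ be concave on $\A$ and let $\mu\in M(\A)$. If $\mu$ is
atomic or $h$ is lower semicontinuous, then
$\int h\,d\mu\leq h(\bc(\mu))$.
\end{lemma}

\begin{proof}
Let $\mu=\{\pi_i,x_i\}$ and $\lambda_n=\sum_{i\leq n}\pi_i$. Then
\begin{equation}\label{tail}
\bc(\mu)=\sum_{i\leq n}\pi_ix_i+(1-\lambda_n)r_n,
\end{equation}
where $r_n\in\A$ is the barycenter of the normalized tail (any point if
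$\lambda_n=1$). So $h(\bc(\mu))\geq\sum_{i\leq n}\pi_ih(x_i)$ for all $n$.

Now let $h$ be lower semicontinuous. Given $n$, cover $\A$ by countably
many convex open sets $C_j$ of diameter at most $1/n$ and put
$E_j=C_j\setminus\bigcup_{i<j}C_i$. If $\mu(E_j)>0$, let
$y_j\in\cl(C_j)$ be the barycenter of the normalized restriction of $\mu$
to $E_j$, and set $\varphi_n=y_j$ on $E_j$. The atomic measure
$\{\mu(E_j),y_j\}$ has barycenter $\bc(\mu)$, so
$\int h\circ\varphi_n\,d\mu\leq h(\bc(\mu))$. For $\mu$-almost all $y$ we
have $\varphi_n(y)\to y$ and hence $h(y)\leq\liminf_nh(\varphi_n(y))$.
Apply Fatou's lemma.
\end{proof}

\section{Some consequences of $\mu$-compactness and of stability}

For a nonempty closed set $\A_1\subseteq\A$ let $\A_k$ be the set of
convex combinations of at most $k$ points of $\A_1$. The functions of
interest satisfy the assumption
\begin{equation}\label{ass}
f\geq0\text{ is concave on $\A$ and continuous on $\A_k$ for every }k.
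\end{equation}
The first lemma, with its proof, is essentially \cite[Lemma 5]{Sh}.

\begin{lemma}\label{closed}
If $\A$ is $\mu$-compact, then each $\A_k$ is closed, and a function $f$
satisfying \eqref{ass} is bounded on it.
\end{lemma}

\begin{proof}
Let $\bc(\mu_n)\to x$, where each $\mu_n\in M(\A_1)$ is carried by at
most $k$ points. By \eqref{comp} we may assume that
$\mu_n\to\mu\in M_x(\A_1)$. If the support of $\mu$ contained $k+1$
points, disjoint open neighbourhoods of these points would all have
positive $\mu_n$-measure for large $n$, which is impossible. So
$x\in\A_k$.

Fix $e\in\A_1$. By \eqref{bdd} and continuity of $f$ on $\A_{k+1}$ there
is $t\in(0,1)$ such that $f(te+(1-t)x)\leq f(e)+1$ for all $x\in\A_k$.
The left side is at least $(1-t)f(x)$.
\end{proof}

The next lemma is a local form of Bauer's characterization of extreme
points \cite[Proposition 1.4]{Ph}. Indicator functions are used in a
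similar way in \cite[Section 5.2]{Sh-P}.

\begin{lemma}\label{conc}
Let $\A$ be $\mu$-compact, let $U$ be an open neighbourhood of a point
$e\in\extr\A$, and let $\theta<1$. Then $e$ has a convex open
neighbourhood $V$ such that $\mu(U)>\theta$ whenever $\mu\in M(\A)$ and
$\bc(\mu)\in V$.
\end{lemma}

\begin{proof}
Otherwise there are measures $\mu_n$ with $\bc(\mu_n)\to e$ and
$\mu_n(U)\leq\theta$, and \eqref{comp} gives $\mu\in M_e(\A)$ with
$\mu(U)\leq\theta$. But the indicator function of $\A\setminus\{e\}$ is
lower semicontinuous, and it is concave because $e$ is extreme. Hence
$\mu(\A\setminus\{e\})=0$ by Lemma \ref{jensen}, a contradiction.
\end{proof}

Stability enters through two classical facts (for the second see
\cite[Proposition 1.1]{CP}).

\begin{lemma}\label{stable}
Let $\A$ be stable.
\begin{enumerate}[A)]
\item The set $\extr\A$ is closed.
\item If $V_1,\dots,V_m$ are convex open subsets of $\A$ and
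$\pi_1,\dots,\pi_m$ are positive numbers with sum $1$, then
$W=\sum_i\pi_iV_i$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
A) The complement of $\extr\A$ is the image of the open set
$\{(x,y)\,|\,x\neq y\}$ under the midpoint map.

B) Iterating the midpoint map shows that $2^{-n}(U_1+\dots+U_{2^n})$ is
open for open $U_j$. The sum of $q$ copies of a convex set $V$ is $qV$,
so the claim holds for dyadic weights.

In general let $x=\sum_i\pi_ix_i$ with $x_i\in V_i$. Choose sets
$V_i'\ni x_i$ and a common $t$ as in \eqref{bdd}, then dyadic numbers
$p_i\in[t\pi_i,\pi_i)$, and put $p_0=1-\sum_{i=1}^mp_i$. The set
$p_0\A+\sum_{i=1}^mp_iV_i'$ is open by the dyadic case. It contains $x$,
since $p_0^{-1}\sum_i(\pi_i-p_i)x_i\in\A$. It lies in $W$ by \eqref{bdd}
and the identity
\[
p_0a+\sum_{i=1}^mp_iv_i=\sum_{i=1}^m\pi_i\bigl(s_iv_i+(1-s_i)a\bigr),
\qquad s_i=p_i/\pi_i.\qedhere
\]
\end{proof}

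\section{Approximation of concave functions}

In this section $\A$ is $\mu$-compact, $\A=\sco(\A_1)$ for a closed set
$\A_1$, and $f$ satisfies \eqref{ass}. The approximating functions
(denoted $\hat f^{\sigma}_k$ in \cite{Sh}) are
\begin{equation}\label{fk}
f_k(x)=\sup_{\mu\in M^a_x(\A_k)}\int f\,d\mu,\qquad x\in\A.
\end{equation}
They are concave, because a mixture of atomic measures is atomic, and
bounded by Lemma \ref{closed}. Lemma \ref{jensen} and the choice of a
Dirac measure in \eqref{fk} give
\begin{equation}\label{order}
0\leq f_k\leq f_{k+1}\leq f\ \text{ on }\A,\qquad f_k=f\ \text{ on }\A_k.
\end{equation}
With $V$ running over the convex open neighbourhoods of $x$, put
\[
\underline{f}_k(x)=\sup_{V}\,\inf_{y\in V}f_k(y),\qquad
\overline{f}_k(x)=\inf_{V}\,\sup_{y\in V}f_k(y).
\]
These bounded nonnegative functions are lower and upper semicontinuous
respectively, and $\underline{f}_k\leq f_k\leq\overline{f}_k$.

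The upper estimate is the usual compactness argument (cf.\
\cite[Proposition 1]{Sh}) followed by Jensen's inequality.

\begin{proposition}\label{upper}
If $h\geq0$ is concave and lower semicontinuous on $\A$ and $h\geq f$ on
$\A_k$, then $\overline{f}_k\leq h$ on $\A$.
\end{proposition}

\begin{proof}
Given $x$, choose $x_n\to x$ and $\mu_n\in M^a_{x_n}(\A_k)$ with
$\int f\,d\mu_n\to\overline{f}_k(x)$. As $\A_k$ is closed, by
\eqref{comp} we may assume that $\mu_n\to\mu\in M_x(\A_k)$. Since $f$ is
bounded and continuous on $\A_k$, Lemma \ref{jensen} yields
\[
\overline{f}_k(x)=\int f\,d\mu\leq\int h\,d\mu\leq h(x).\qedhere
\]
\end{proof}

\begin{proposition}\label{cont}
If $\A$ is stable and $\A_1=\extr\A$, then $f_k$ is continuous on $\A$.
\end{proposition}

\begin{proof}
We show that $h=\underline{f}_k$ is concave and majorizes $f$ on $\A_k$.
Proposition \ref{upper} then gives $\overline{f}_k\leq\underline{f}_k$,
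which means that $f_k$ is continuous.

1) Let $0<\lambda<1$, and let $V\ni x$ and $V'\ni x'$ be convex and open.
By Lemma \ref{stable}B the set $\lambda V+(1-\lambda)V'$ is a convex open
neighbourhood of $\lambda x+(1-\lambda)x'$. So concavity of $f_k$ implies
\[
h(\lambda x+(1-\lambda)x')\geq\lambda\inf_Vf_k+(1-\lambda)\inf_{V'}f_k.
\]
Taking the supremum over $V$ and $V'$ shows that $h$ is concave.

2) Let $x\in\A_k$, say $x=\sum_{i=1}^m\pi_ie_i$ with $m\leq k$, $\pi_i>0$
and $e_i\in\extr\A$. Fix $\theta\in(0,1)$. As $f$ is nonnegative and
continuous on $\A_k$, there are open sets $U_i\ni e_i$ such that
\[
f\Bigl(\sum_i\pi_iz_i\Bigr)\geq\theta f(x)\qquad
\text{whenever } z_i\in U_i\cap\A_1,\quad i=1,\dots,m.
\]
Let $V_i\ni e_i$ be given by Lemma \ref{conc} for $U_i$ and $\theta$. By
Lemma \ref{stable}B the set $W=\sum_i\pi_iV_i$ is a convex open
neighbourhood of $x$.

Take any $y=\sum_i\pi_iy_i\in W$, where $y_i\in V_i$, and any measures
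$\mu_i\in M^a_{y_i}(\A_1)$. Let $\nu$ be the image of
$\mu_1\otimes\dots\otimes\mu_m$ under the map
$(z_1,\dots,z_m)\mapsto\sum_i\pi_iz_i$. This measure is atomic, is
carried by $\A_k$ and has barycenter $y$. Therefore
\[
f_k(y)\geq\int f\,d\nu\geq\theta f(x)\prod_{i=1}^m\mu_i(U_i)
\geq\theta^{m+1}f(x).
\]
Thus $h(x)\geq\theta^{m+1}f(x)$, and it remains to let $\theta\to1$.
\end{proof}

\begin{remark}
Mixing neighbourhoods is the customary way to use stability (see
\cite{OB,CP} and \cite[Section 4]{Weis}), and step 1 is the version for
functions of the familiar proof that the interior of a convex set is
convex (cf.\ \cite{Lima}). The idea of combining atoms of several measures
into points of $\A_k$ is present in \cite[Proposition 3]{Sh}, where the
atoms have to be matched carefully. In step 2 each $\mu_i$ is
concentrated near one point, so the atoms can be combined independently.
\end{remark}

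\section{Continuity conditions}

\subsection{The case $\A=\sco(\cl(\extr\A))$}

We can now prove \cite[Theorem 1]{Sh}.

\begin{theorem}[Shirokov]\label{main}
Suppose that $\A$ is convex and $\mu$-compact, that $\A=\sco(\A_1)$ for
$\A_1=\cl(\extr\A)$, and that $f$ satisfies \eqref{ass}. Consider the
hypotheses
\begin{enumerate}[a)]
\item $\A$ is stable;
\item $f$ is lower semicontinuous on $\A$.
\end{enumerate}
Under either of them, $f$ is continuous on every set $\B\subseteq\A$ for
which
\begin{equation}\label{ua}
\lim_{k\to\infty}\,\sup_{x\in\B}\Delta^\sigma_k(x|f)=0,\qquad
\Delta^\sigma_k(x|f)=\inf_{\{\pi_i,x_i\}\in M^a_x(\A_k)}
\Bigl[f(x)-\sum_i\pi_if(x_i)\Bigr].
\end{equation}
Under both, $f$ is continuous on a compact set $\B\subseteq\A$ if and
only if \eqref{ua} holds.
\end{theorem}

\begin{proof}
We have $\Delta^\sigma_k(x|f)=f(x)-f_k(x)\geq0$. So \eqref{ua} says that
$f_k\to f$ uniformly on $\B$; in particular, it makes $f$ bounded on $\B$.

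In case a) we have $\A_1=\extr\A$ by Lemma \ref{stable}A. The functions
$f_k$ are continuous by Proposition \ref{cont}, hence so is their uniform
limit on $\B$.

In case b) Proposition \ref{upper} with $h=f$ gives
$f_k\leq\overline{f}_k\leq f$. Thus on $\B$ the lower semicontinuous
function $f$ is a uniform limit of the upper semicontinuous functions
$\overline{f}_k$, and so it is continuous.

For necessity we use the truncation of \cite[Proposition 4]{Sh}. Assume
a) and b), and write $x\in\A$ as a countable convex combination
$\sum_i\pi_ie_i$ with $e_i\in\A_1$ and $\pi_1>0$. By \eqref{tail},
$x=\lambda_kx_k+(1-\lambda_k)r_k$ with $x_k\in\A_k$, $r_k\in\A$ and
$\lambda_k\to1$. As $\A$ is bounded, $x_k\to x$. Concavity of $f_k$ and
\eqref{order} give
\[
f(x)\geq f_k(x)\geq\lambda_kf_k(x_k)=\lambda_kf(x_k),
\]
so $f_k(x)\uparrow f(x)$ by b). The $f_k$ are continuous by a). If $f$ is
continuous on a compact set $\B$, Dini's lemma gives \eqref{ua}.
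\end{proof}

\subsection{Generalizations}

The proof of Theorem \ref{main} is complete. We add that the same
argument covers the two variants in \cite[Section 5.2]{Sh} and
strengthens the second.

In the first variant $\A_1$ is any closed set with $\A=\sco(\A_1)$, and
a) includes openness of $\bc$ on the atomic measures over $\A_1$. This
assumption replaces Lemma \ref{conc} in the proof of Proposition
\ref{cont}: it provides a convex open $V_i\ni e_i$ such that each
$y_i\in V_i$ has some $\mu_i\in M^a_{y_i}(\A_1)$ with $\mu_i(U_i)>\theta$.
Nothing else changes.

In the second variant countable decompositions are not assumed to exist.

\begin{theorem}\label{general}
Suppose that $\A$ is convex and $\mu$-compact, that
$\A=\overline{\mathrm{co}}(\A_1)$ for a closed set $\A_1$, and that $f$
is lower semicontinuous and satisfies \eqref{ass}. Put
$g_k(x)=\sup_{\mu\in M_x(\A_k)}\int f\,d\mu$.
\begin{enumerate}[A)]
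\item If $g_k\to f$ uniformly on $\B\subseteq\A$, then $f$ is continuous
on $\cl(\B)$.
\item If $\A$ is stable, $\A_1=\extr\A$ and $f$ is continuous on a
compact set $\B$, then $g_k\to f$ uniformly on $\B$.
\end{enumerate}
\end{theorem}

Part A contains \cite[Theorem 2]{Sh}, since
$f-g_k\leq\Delta^\sigma_k(\cdot|f)$ on $\sco(\A_1)$. Part B is stated in
\cite[Remark 7]{Sh} conditionally on two questions left open there.

\begin{proof}
By \eqref{comp} every set $M_x(\A_1)$ is nonempty, and $g_k\leq f$ by
Lemma \ref{jensen}. Hence Section 4 applies verbatim to $g_k$, with
arbitrary measures in place of atomic ones.

A) Let $\varepsilon_k=\sup_{\B}(f-g_k)$. Lower semicontinuity of $f$ and
Proposition \ref{upper} give $f-\varepsilon_k\leq\overline{g}_k\leq f$ on
$\cl(\B)$. We conclude as in case b) above.

B) By Proposition \ref{cont} and Dini's lemma it suffices to show that
$g_k(x)\to f(x)$ for each $x$. Let $X_1,X_2,\dots$ be independent random
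points with a common law in $M_x(\A_1)$. The law of
$S_k=(X_1+\dots+X_k)/k$ belongs to $M_x(\A_k)$. By the strong law of
large numbers \cite[Corollary 7.10]{LT}, means of independent identically
distributed bounded random vectors in a separable Banach space converge
almost surely in norm to their expectation. Applying this to each of the
countably many seminorms that generate the topology of $\A$, we get
$S_k\to x$ almost surely. Fatou's lemma now gives
$\lim_kg_k(x)\geq\liminf_k\mathbb{E}f(S_k)\geq f(x)$.
\end{proof}

\section{Application to quantum states}

The density operators on a separable Hilbert space form a stable
$\mu$-compact convex set (see \cite[Sections 2 and 3]{Sh-E}). Each of
them is a countable mixture of pure states, and $\A_k$ is the set of
states of rank at most $k$. So Theorem \ref{main} contains
\cite[Proposition 7]{Sh}, on which the applications to quantum channels
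in that paper are based. For the von Neumann entropy $H$ the bracket in
\eqref{ua} equals the mean relative entropy
$\sum_i\pi_iH(\rho_i\|\rho)$, and one recovers the criterion of
\cite{Sh-E}: $H$ is continuous on a compact set $\mathfrak{S}$ of states
exactly when
\[
\lim_{k\to\infty}\ \sup_{\rho\in\mathfrak{S}}\
\inf_{\{\pi_i,\rho_i\}\in M^a_\rho(\A_k)}\sum_i\pi_iH(\rho_i\|\rho)=0.
\]

\end{document}
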